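\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}

\title[Separation of singularities in two variables]
{A uniform Poincar\'e--Aronszajn theorem for arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\Ca}{\mathcal C}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Clos}{\operatorname{Clos}}
\newcommand{\dbar}{\bar\partial}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{abstract}
We prove that every bounded analytic function on the intersection of two
arbitrary open sets $G_1,G_2$ of the Riemann sphere is the restriction to the
diagonal of a bounded analytic function on $G_1\times G_2$. The extension
operator is linear, and its norm is at most an absolute constant. Thus
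singularities can always be separated with uniform bounds, provided each set is
given its own variable. We deduce an extension theorem for analytic curves in
arbitrary bounded product domains. An example shows that sums of products of
bounded functions of one variable, and even their uniform limits, do not
suffice.
\end{abstract}
\maketitle

\section*{Introduction}
Consider two open sets $G_1,G_2\subset\C$ with intersection $G$. A function
analytic in $G$ has two kinds of singularities, those outside $G_1$ and those
outside $G_2$. Poincar\'e \cite{Poi} separated them in a special case, and
Aronszajn \cite{Aro} did so in general.
\begin{theorem}\label{thmA}
Every function $f$ analytic in $G$ can be written there as $f_1+f_2$, with $f_j$
analytic in $G_j$.
\end{theorem}
No assumption on the sets is needed here. The situation changes when we ask for
uniform bounds. Let $H^\infty(G)$ denote the space of bounded analytic functions
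in $G$, with the supremum norm $\|\cdot\|$. The identity
\begin{equation}\label{bs}
H^\infty(G_1\cap G_2)=H^\infty(G_1)+H^\infty(G_2)
\end{equation}
was proved for many transversal configurations by Havin and Nersessian
\cite{HN}, and for some tangent ones by Havin \cite{Hav}. Havin, Nersessian and
Ortega-Cerd\`a \cite{HNO} proved it for singular sets in a half-plane which are
separated by a Lipschitz corridor of positive hyperbolic width, and they decided
exactly when it holds for two smooth arcs issuing from a boundary point. They
also showed that \eqref{bs} can fail when $G_1$, $G_2$ and $G$ are all Jordan
domains. For the analogous question in Bergman spaces see \cite{HO}.

So \eqref{bs} depends on the geometry in a delicate way, and it leaves open
whether Theorem~\ref{thmA} has a bounded counterpart of the same generality.
The origin of the problem suggests one. Polyakov \cite{Pol} used bounded
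splittings to extend bounded functions from a curve to a polydisc. From that
point of view, \eqref{bs} asks for a bounded extension of $f$ from the diagonal
to $G_1\times G_2$ which has the special form $f_1(z)+f_2(w)$. Our main result
is that, once the special form is given up, there is no obstruction at all.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let
$G_1,\dots,G_n$ be open subsets of the Riemann sphere $\Ch$ with nonempty
intersection $G$. Then there is a linear operator $f\mapsto F$ from
$H^\infty(G)$ to $H^\infty(G_1\times\dots\times G_n)$ such that
\[
F(z,\dots,z)=f(z)\quad(z\in G),\qquad \|F\|\le C^{\,n-1}\|f\|.
\]
\end{theorem}
The sets may be disconnected or infinitely connected, and their complements may
overlap or interlace in any way. In each variable, $F$ has only the
singularities of the corresponding set. For example, take Poincar\'e's pair
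$G_1=\C\setminus(-\infty,0]$, $G_2=\C\setminus[0,\infty)$. The function
$\sign\Im z=(\log z-\log(-z))/\pi i$ has no bounded splitting, but it has the
bounded extension
\[
F(z,w)=\frac1{i\tan(\pi/8)}\,\tanh\frac{\log z-\log(-w)}8 .
\]

Bounded extension from subvarieties of a polydisc has been studied by Alexander
\cite{Ale}, Stout \cite{Sto}, Polyakov \cite{Pol}, Henkin and Polyakov
\cite{HP}, Adachi, Andersson and Cho \cite{AAC}, and Knese \cite{Kne}, among
others. These works assume some regularity, transversality or separation at the
boundary. The closest result to ours is that of Dritschel, Est\'evez and
Yakubovich \cite{DEY}. Developing the methods of \cite{HN,HNO}, they represent
bounded functions on certain domains with piecewise analytic boundary as finite
sums of products of functions of given maps into the disc.

Theorem~\ref{main} belongs rather to the theory of analytic capacity. If one
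looks only at the first derivative of $f$ at a single point, it reduces to the
semiadditivity of analytic capacity, which was Vitushkin's problem and was
proved by Tolsa \cite{Tol}. (Sarkar \cite{Sar} has recently obtained it with
constant one.) We use Tolsa's theorem once, and our task is to pass from one
derivative to the whole function. The starting point is Vitushkin's method of
localizing singularities and matching Laurent coefficients \cite{Vit,Gam}; the
relation of semiadditivity to approximation problems was studied by Davie
\cite{Dav}. This method approximates $f$ by sums $f_1+f_2$, but gives no bound
for $f_1(z)+f_2(w)$ off the diagonal. We cancel the growth by an explicit
multiple of $z-w$. It is built from functions which decay like the exponential
of a partial sum of Melnikov's series \cite{Mel}. Exponential factors play a
similar role in Jones's solution of the $\dbar$-equation \cite{Jon}.

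The article has four parts. In \S\ref{p1} we prove Theorem~\ref{main}; the main
new ingredients are a packing inequality for analytic capacity
(Lemma~\ref{pack}) and the extension formula \eqref{F}. In \S\ref{p2} we replace
the diagonal by an analytic curve (Theorem~\ref{curves}). This is a theorem of
Polyakov's type in which the polydisc becomes a product of arbitrary bounded
open sets. In \S\ref{p3} we show that a genuine function of two variables is
needed: $H^\infty(G_1)$ and $H^\infty(G_2)$ may fail even to generate
$H^\infty(G)$ as a Banach algebra (Theorem~\ref{neg}). Some consequences are
collected in \S\ref{p4}. We do not attempt to describe the pairs satisfying
\eqref{bs}.

\section{Extension from the diagonal}\label{p1}
We write $B(x,r)$ for the closed disc and $dA$ for area measure. The signs
$\lesssim$, $\simeq$ and $O(\cdot)$ involve absolute constants, and $c$ denotes
small positive absolute constants. \emph{In this section the letters
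$s,t,\tau,R$ always denote dyadic numbers} $2^k$, $k\in\Z$, and sums over these
letters run over dyadic values.

\subsection{Analytic capacity and localization}\label{s11}
A function $g$ is \emph{admissible} for a compact set $K\subset\C$ if it is
analytic in $\Ch\setminus K$, $|g|\le1$ and $g(\infty)=0$. Put
$g'(\infty)=\lim_{x\to\infty}xg(x)$. The analytic capacity $\gamma(K)$ is the
maximum of $|g'(\infty)|$ over all admissible $g$. It is monotone and continuous
along decreasing sequences of compact sets, and $\gamma(B(x,r))=r$. Every
admissible function satisfies $|g(x)|\le\gamma(K)/\dist(x,K)$; see
\cite[Chapter VIII]{Gam}. Together with the maximum principle this gives, for
$K\subset B(\zeta,r)$ and $|x-\zeta|\ge2r$,
\begin{equation}\label{far}
|g(x)|\lesssim\frac{\gamma(K)}{|x-\zeta|},\qquad
\Bigl|g(x)-\frac{g'(\infty)}{x-\zeta}\Bigr|\lesssim
\frac{r\gamma(K)}{|x-\zeta|^2}.
\end{equation}
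Tolsa's theorem \cite{Tol} states that for all compact sets $K_1,K_2\subset\C$
\begin{equation}\label{semi}
\gamma(K_1\cup K_2)\lesssim\gamma(K_1)+\gamma(K_2).
\end{equation}

Put $\Ca T(x)=\int T(y)(x-y)^{-1}dA(y)$. Let $T,\chi\in C_0^\infty(\C)$ and
$f=\Ca T$. Then $\Ca(\chi T)=\chi f-\pi^{-1}\Ca(f\dbar\chi)$. If $\chi$ is
supported in a disc of radius $r$, this yields Vitushkin's estimate
\begin{equation}\label{loc}
\|\Ca(\chi T)\|\lesssim r\,\|\nabla\chi\|\,\|f\|.
\end{equation}

Fix a smooth \emph{radial} probability density $\sigma$ supported in $B(0,1)$,
and put
\[
\sigma_t=t^{-2}\sigma(\cdot/t),\qquad
\varphi_t=\sigma_{t/2}*\sigma_{t/4}*\sigma_{t/8}*\cdots.
\]
Then $\varphi_t=t^{-2}\varphi_1(\cdot/t)$ is a smooth probability density
supported in $B(0,t)$, and $\varphi_{2t}=\sigma_t*\varphi_t$. For a family of
functions $\beta_t(\zeta)$ we write
\[
\Delta\beta_t=\beta_t-\sigma_t*\beta_{2t}.
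\]
When other variables are present, the convolution is taken in $\zeta$.

\subsection{The capacity density of a compact set}\label{s12}
In sections \ref{s12}--\ref{s14} we fix a compact set $E\subset B(0,1)$. Put
$\gamma(\zeta,r)=\gamma(E\cap B(\zeta,r))$, which is upper semicontinuous in
$\zeta$, and
\[
\delta(\zeta,t)=\frac{\gamma(\zeta,t)}t,\qquad
\eta(\zeta,t)=\sum_{s\ge t}\frac ts\,\delta(\zeta,s),\qquad
N(\zeta;t,r)=\sum_{t<s\le r}\eta(\zeta,s).
\]
We have $\delta(\zeta,t)\le\min(1,1/t)$ and $\delta\le\eta\le2$. Changing the
order of summation gives
\begin{equation}\label{Ndelta}
N(\zeta;t,r)\le 4+2\sum_{t<s\le r}\delta(\zeta,s).
\end{equation}
The advantage of $\eta$ over $\delta$ is the following Harnack property. For
each $L\ge1$,
\begin{equation}\label{har}
\eta(\zeta',t')\le C_L\,\eta(\zeta,t)\qquad\text{if }
|\zeta-\zeta'|\le Lt,\quad t/L\le t'\le Lt.
\end{equation}
Indeed, if $M\ge L^2+1$ is dyadic and $s\ge t'$, then $Ms\ge t$ and
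$B(\zeta',s)\subset B(\zeta,Ms)$, so we may take $C_L=LM^2$. In particular
$\eta(\zeta,t)\lesssim\eta(\zeta,2t)=N(\zeta;t,R)-N(\zeta;2t,R)$ for $t<R$.
Comparison with $\int_0^\infty e^{-bv}dv$ now shows that
\begin{equation}\label{sum}
\sum_{t<R}\eta(\zeta,t)\,e^{-bN(\zeta;t,R)}\lesssim\frac1b\qquad(b>0).
\end{equation}

We shall need admissible functions which depend smoothly on a parameter. Fix a
smooth $\psi\ge0$, supported in $B(0,1)$, whose translates by $\Z+i\Z$ add up to
$1$. For $p\in t(\Z+i\Z)$ choose $u_{p,t}$ admissible for $E\cap B(p,2t)$ with
$u_{p,t}'(\infty)=\gamma(p,2t)$, and put
\[
u_t(x,\zeta)=\sum_p\psi\Bigl(\frac{\zeta-p}t\Bigr)u_{p,t}(x),\qquad
\theta_t(\zeta)=\frac1t\sum_p\psi\Bigl(\frac{\zeta-p}t\Bigr)\gamma(p,2t).
\]
Then $u_t(\cdot,\zeta)$ is admissible for $E\cap B(\zeta,3t)$, its derivative at
infinity is $t\theta_t(\zeta)$, and $|\nabla_\zeta u_t|\lesssim1/t$. Moreover
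\begin{equation}\label{theta}
\delta(\zeta,t)\le\theta_t(\zeta)\le\gamma(\zeta,3t)/t\lesssim\eta(\zeta,t).
\end{equation}
Applying \eqref{far} to each $u_{p,t}$ we get, for $|x-\zeta|\ge6t$,
\begin{equation}\label{ufar}
|u_t|\lesssim\frac{t\theta_t(\zeta)}{|x-\zeta|},\qquad
\Bigl|u_t-\frac{t\theta_t(\zeta)}{x-\zeta}\Bigr|\lesssim
\frac{t^2\theta_t(\zeta)}{|x-\zeta|^2},\qquad
|\nabla_\zeta u_t|\lesssim\frac{\gamma(\zeta,3t)}{t\,|x-\zeta|}.
\end{equation}

\subsection{A packing inequality}\label{s13}
The capacities of many small pieces of $E$ can add up to much more than
$\gamma(E)$. The next lemma shows that this no longer happens if each piece is
discounted according to the density of $E$ at the larger scales around it.

\begin{lemma}\label{pack}
There is an absolute constant $a>0$ with the following property. Let
$\omega_t\ge0$ be Borel functions on $\C$ such that
\begin{equation}\label{omega}
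\sum_t\ \sup_{B(y,20t)}\omega_t\le1\qquad\text{for all }y\in\C.
\end{equation}
Then, for all $x\in\C$ and all $R$,
\[
J(x,R):=\sum_{t\le R}\int_{B(x,R)}\frac{\theta_t(\zeta)}t\,\omega_t(\zeta)\,
e^{-aN(\zeta;t,R)}\,dA(\zeta)\lesssim R\,\eta(x,R).
\]
\end{lemma}
\begin{proof}
The constants below do not depend on $a$, which is chosen at the end. By
monotone convergence we may assume that only finitely many $\omega_t$ are
nonzero. Each $\theta_t$ has compact support, and in the range of integration
$t\theta_t(\zeta)\le\gamma(x,4R)\lesssim R\eta(x,R)$. Hence there is a least
finite $M\ge0$ such that $J(x,R)\le MR\eta(x,R)$ for all $x$ and $R$.

Fix $x$ and $R$, and consider
\[
v(y)=\sum_{t\le R}\int_{B(x,R)}\frac{u_t(y,\zeta)}{t^2}\,\omega_t(\zeta)\,
e^{-aN(\zeta;t,R)}\,dA(\zeta).
\]
This function is analytic off $E\cap B(x,4R)$, it vanishes at infinity, and
$v'(\infty)=J(x,R)$. Therefore
\begin{equation}\label{Jv}
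J(x,R)\le\|v\|\,\gamma(x,4R)\lesssim\|v\|\,R\,\eta(x,R).
\end{equation}
By the maximum principle it is enough to estimate $v(y)$ for $|y-x|\le5R$.

By \eqref{omega}, the pairs $(\zeta,t)$ with $|\zeta-y|\le20t$ contribute at
most $400\pi$. For any other pair there is a unique $s$ with
$10s<|\zeta-y|\le20s$, and this $s$ satisfies $t<s<R$. By \eqref{ufar} and
\eqref{har},
\[
\frac{|u_t(y,\zeta)|}{t^2}\lesssim\frac{\theta_t(\zeta)}{ts},\qquad
N(\zeta;t,R)\ge N(\zeta;t,s)+cN(y;s,R).
\]
Cover $B(y,20s)$ by a bounded number of discs $B(x_i,s)$ with
$x_i\in B(y,20s)$. The contribution of the pairs with a given $s$ is then
\[
\lesssim\frac1s\,e^{-acN(y;s,R)}\sum_iJ(x_i,s)\lesssim
M\,\eta(y,s)\,e^{-acN(y;s,R)}.
\]
Summing over $s<R$ by \eqref{sum}, we obtain $\|v\|\lesssim1+M/a$. Now
\eqref{Jv} gives $M\le C_0(1+M/a)$ with an absolute $C_0$. For $a=2C_0$ this
means $M\le2C_0$.
\end{proof}
From now on $a$ is the constant of Lemma~\ref{pack}.

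\subsection{Analytic substitutes for the Cauchy kernel}\label{s14}
We approximate $1/(x-\zeta)$ by functions of $x$ which have no pole at $\zeta$
and are singular only on $E$. The relative error is small enough to absorb the
discount factor of Lemma~\ref{pack}.

\begin{lemma}\label{kernel}
There are continuous functions $h_t(x,\zeta)$, $t\le1$, on
$(\C\setminus E)\times\C$, analytic in $x$, with $h_1=0$ and with the following
properties. For $t<1$ put
\[
H_t=1-(x-\zeta)h_t,\quad D=t+|x-\zeta|,\quad \eta=\eta(\zeta,t),\quad
\nu=e^{-(a+1)N(\zeta;t,D)}.
\]
Then
\begin{gather}
|h_t(x,\zeta)|\lesssim1/D,\qquad |H_t(x,\zeta)|\lesssim\nu,\label{h1}\\
|h_t(x,\zeta)-h_{2t}(x,\zeta')|\lesssim\frac1D\Bigl(\frac tD+\eta\nu\Bigr)
\qquad\text{if }|\zeta'-\zeta|\le t,\label{h2}\\
|\Delta h_t(x,\zeta)|\lesssim\frac\nu D\Bigl(\frac tD+\eta\Bigr).\label{h3}
\end{gather}
\end{lemma}
\begin{proof}
Put
\[
v_s=\frac{x-\zeta}s\,u_s(x,\zeta),\qquad S_t=2(a+1)\sum_{t\le s<1}v_s,\qquad
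h_t=\frac{1-e^{-S_t}}{x-\zeta}.
\]
Thus $H_t=e^{-S_t}$ and $h_1=0$. The singularity at $x=\zeta$ is removable,
since $S_t$ contains the factor $x-\zeta$.

Let $d=|x-\zeta|$. We always have $|v_s|\le d/s$. If $6s\le d$, then
$|v_s-\theta_s(\zeta)|\lesssim s/d$ by \eqref{ufar}. Only boundedly many $s$
satisfy both $t\le s\le D$ and $6s>d$. Consequently
\[
S_t=2(a+1)\sum_{t\le s<1,\ s\le D}\theta_s(\zeta)+O(1).
\]
Since $\theta_s\ge\delta(\cdot,s)$ and $\sum_{s\ge1}\delta(\zeta,s)\le2$,
inequality \eqref{Ndelta} gives $|H_t|\lesssim\nu$. This implies
$|h_t|\lesssim1/D$ when $d\ge t$. When $d<t$ the same bound follows from
$|S_t|\lesssim d/t$. We have proved \eqref{h1}.

If $D\le10t$, then $\nu\simeq1$, and \eqref{h2}, \eqref{h3} follow from
\eqref{h1}. Let $D>10t$ and $s\ge2t$. All points of the segment $[\zeta,\zeta']$
are at distance $\simeq D$ from $x$. Where this distance is at least $6s$, we
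have $|\nabla_\zeta v_s|\lesssim\delta(\zeta,4s)/s$ by \eqref{theta} and
\eqref{ufar}. Where it is less than $6s$, we have $s\gtrsim D$ and
$|\nabla_\zeta v_s|\lesssim1/s$. Also $|v_t(x,\zeta)|\lesssim\theta_t(\zeta)$.
Hence
\[
|S_t(x,\zeta)-S_{2t}(x,\zeta')|\lesssim
\theta_t(\zeta)+\sum_{s\ge2t}\frac ts\,\delta(\zeta,4s)+\frac tD
\lesssim\eta+\frac tD\lesssim1.
\]
It follows that $|H_t(x,\zeta)-H_{2t}(x,\zeta')|\lesssim(\eta+t/D)\nu$, and so
\[
\Bigl|\frac{H_t(x,\zeta)}{x-\zeta}-\frac{H_{2t}(x,\zeta')}{x-\zeta'}\Bigr|
\lesssim\frac\nu D\Bigl(\frac tD+\eta\Bigr).
\]
Now write $h_t=(x-\zeta)^{-1}-H_t/(x-\zeta)$. The first term changes by
$O(t/D^2)$ when $\zeta$ is replaced by $\zeta'$, which gives \eqref{h2}. It is
annihilated by $\Delta$, by the mean value property, because $\sigma$ is radial.
This gives \eqref{h3}.
\end{proof}

\subsection{The extension formula}\label{s15}
Let $E_1,E_2\subset B(0,1)$ be compact. The objects attached to $E_j$ in the
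preceding sections carry the index $j$: we write $u^j_t$, $\theta^j_t$, $h^j_t$,
$H^j_t$, $\eta_j$, $N_j$. Let $T\in C_0^\infty(\C)$ be supported in
$E_1\cup E_2$, and let $f=\Ca T$. Put
\[
f_t(x,\zeta)=\Ca\bigl(\varphi_t(\zeta-\cdot)\,T\bigr)(x),\qquad
\rho_t=\varphi_t*T.
\]
Then
\begin{equation}\label{cons}
\int f_t(x,\zeta)\,dA(\zeta)=f(x),\qquad f_{2t}=\sigma_t*f_t,\qquad
\rho_{2t}=\sigma_t*\rho_t.
\end{equation}
The function $f_t(\cdot,\zeta)$ is analytic off
$(E_1\cup E_2)\cap B(\zeta,t)$, its derivative at infinity is $\rho_t(\zeta)$,
and $|f_t|\lesssim\|f\|/t^2$ by \eqref{loc}. So \eqref{semi} and \eqref{theta}
give
\[
|\rho_t|\lesssim\|f\|\,(\theta^1_t+\theta^2_t)/t.
\]
This allows us to share $\rho_t$ between the two sets. With the convention
$0/0=0$, put
\[
\lambda_t=\frac{\rho_t}{t(\theta_t^1+\theta_t^2)},\qquad
g^j_t(x,\zeta)=\lambda_t(\zeta)\,u^j_t(x,\zeta),\qquad
m^j_t=t\lambda_t\theta^j_t.
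\]
Thus $m_t^j(\zeta)$ is the derivative of $g^j_t(\cdot,\zeta)$ at infinity, and
\begin{equation}\label{gm}
m^1_t+m^2_t=\rho_t,\qquad |g_t^j|\lesssim\|f\|/t^2,\qquad
|m_t^j|\lesssim\|f\|\,\theta^j_t/t.
\end{equation}
We also have $|m^j_t|\le|\rho_t|\le\|T\|$. Hence, by \eqref{ufar} and the
definition of $f_t$,
\begin{equation}\label{smooth}
\Bigl|g^j_t-\frac{m^j_t}{x-\zeta}\Bigr|+\Bigl|f_t-\frac{\rho_t}{x-\zeta}\Bigr|
\lesssim\frac{t\,\|T\|}{|x-\zeta|^2}\qquad(|x-\zeta|\ge6t).
\end{equation}
The functions $f_t,\rho_t,g^j_t,m^j_t$ are linear in $T$, and they vanish unless
$\dist(\zeta,\supp T)\le t$.

Fix $\tau\le1/4$. For two families of functions $\alpha_t(\zeta)$ and
$\beta_t(\zeta)$, the first with compact supports, put
\[
[\alpha,\beta]=\int\alpha_\tau\beta_\tau\,dA-
\sum_{\tau\le t<1}\int\alpha_t\,\Delta\beta_t\,dA.
\]
If $\alpha_{2t}=\sigma_t*\alpha_t$, the general term of the sum equals
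$\int\alpha_t\beta_t\,dA-\int\alpha_{2t}\beta_{2t}\,dA$. Therefore
\begin{equation}\label{tele}
[\alpha,\beta]=0\qquad\text{if }\alpha_{2t}=\sigma_t*\alpha_t
\text{ for all }t\text{ and }\beta_1=0.
\end{equation}
In what follows $g^1,h^1,H^1$ are evaluated at $x=z\in\C\setminus E_1$, and
$g^2,h^2,H^2$ at $x=w\in\C\setminus E_2$. Define
\begin{equation}\label{F}
F(z,w)=\int(g^1_\tau+g^2_\tau)\,dA+
(z-w)\Bigl([g^1,h^2]-[g^2,h^1]+[m^2,h^1h^2]\Bigr).
\end{equation}
This function is analytic in $(\C\setminus E_1)\times(\C\setminus E_2)$ and
linear in $T$. By \eqref{cons}, \eqref{gm} and \eqref{tele} we have
$[m^2,h^1h^2]=-[m^1,h^1h^2]$. Hence \emph{the formula is symmetric}: it does not
change when $(E_1,z)$ and $(E_2,w)$ are interchanged.

On the diagonal,
$F(z,z)-f(z)=\int(g^1_\tau+g^2_\tau-f_\tau)(z,\zeta)\,dA(\zeta)$. The leading
terms in \eqref{smooth} cancel, so
\begin{equation}\label{diag}
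|F(z,z)-f(z)|\lesssim\frac{\tau\|T\|}{\dist(z,E_1\cup E_2)^2}
\qquad\text{if }\dist(z,E_1\cup E_2)\ge7\tau.
\end{equation}

\subsection{The upper estimate of $|F|$}\label{s16}
\begin{lemma}\label{bound}
For all $z\in\C\setminus E_1$ and $w\in\C\setminus E_2$,
\[
|F(z,w)|\lesssim\|f\|+\|T\|\,\tau\log(1/\tau).
\]
\end{lemma}
The proof occupies the rest of section~\ref{s16}.

\subsubsection{A reduction}
By continuity we may assume that $r=|z-w|>0$. Take a smooth $\chi$ supported in
$B(w,r/2)$, with $0\le\chi\le1$, $\chi=1$ on $B(w,r/4)$ and
$|\nabla\chi|\lesssim1/r$. By \eqref{loc}, the Cauchy transforms of $(1-\chi)T$
and $\chi T$ are $O(\|f\|)$. The first density vanishes on $B(w,r/4)$ and the
second on $B(z,r/4)$. By linearity and symmetry we may therefore assume that
\[
\dist(w,\supp T)\ge r/4,\qquad\|f\|=1.
\]
Only the pairs $(\zeta,t)$ with $\tau\le t<1$ and $\dist(\zeta,\supp T)\le t$
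contribute to our integrals, and \emph{we consider only these pairs}. Put
\[
D_1=t+|z-\zeta|,\qquad D_2=t+|w-\zeta|,\qquad
\nu_j=e^{-(a+1)N_j(\zeta;t,D_j)},
\]
and abbreviate $\eta_j=\eta_j(\zeta,t)$, $\theta=\theta^2_t(\zeta)$. We have
$|\zeta|\le2$, $D_2\ge r/4$ and $|D_1-D_2|\le r$. Hence
\begin{equation}\label{D}
D_2\simeq D_1+r.
\end{equation}

\subsubsection{Another form of the formula}
Put
\[
p_t=f_t(z,\zeta)-g^1_t(z,\zeta),\qquad q_t=g^2_t(w,\zeta),\qquad m_t=m^2_t.
\]
By \eqref{cons} and \eqref{tele} we have $[g^1,h^2]=-[p,h^2]$ and
$\int g^1_\tau\,dA=f(z)-\int p_\tau\,dA$. So \eqref{F} becomes
\begin{equation}\label{F2}
F(z,w)=f(z)+\int I_*\,dA+(z-w)\sum_{\tau\le t<1}\int I_t\,dA,
\end{equation}
where, omitting the index $t$ on the right,
\begin{align*}
I_t&=p\,\Delta h^2+q\,\Delta h^1-m\,\Delta(h^1h^2),\\
I_*&=-p\bigl(1+(z-w)h^2\bigr)+q\bigl(1-(z-w)h^1\bigr)+(z-w)\,m\,h^1h^2
\quad\text{with }t=\tau.
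\end{align*}

\subsubsection{The terms $I_t$}
The product rule for $\Delta$ reads
$\Delta(h^1h^2)=h^1\Delta h^2+h^2\Delta h^1-\Gamma$, where
\[
\Gamma=\int\bigl(h^1_t(z,\zeta)-h^1_{2t}(z,\zeta')\bigr)
\bigl(h^2_t(w,\zeta)-h^2_{2t}(w,\zeta')\bigr)\,
\sigma_t(\zeta-\zeta')\,dA(\zeta').
\]
Therefore
\[
I_t=(p-mh^1)\,\Delta h^2+(q-mh^2)\,\Delta h^1+m\Gamma.
\]
As functions of $x$, both $f_t-g^1_t$ and $g^2_t$ are $O(t^{-2})$, are analytic
outside $B(\zeta,3t)$, and vanish at infinity with the same derivative $m$. Here
$|m|\lesssim\theta/t$. It follows that
\[
|p-mh^1|\lesssim\frac1{D_1^2}+\frac{\theta\nu_1}{tD_1},\qquad
|q-mh^2|\lesssim\frac1{D_2^2}+\frac{\theta\nu_2}{tD_2}.
\]
Indeed, if $|z-\zeta|<6t$, then $p$ and $mh^1$ are both $O(t^{-2})$. Otherwise
we write $p-mh^1=\bigl(p-\frac m{z-\zeta}\bigr)+\frac{mH^1}{z-\zeta}$ and use
\eqref{far} and \eqref{h1}. The second estimate is proved in the same way. Now
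\eqref{h2} and \eqref{h3} give
\begin{align*}
D_1D_2|I_t|\lesssim{}&
\Bigl(\frac1{D_1}+\frac{\theta\nu_1}t\Bigr)\Bigl(\frac t{D_2}+\eta_2\Bigr)\nu_2+
\Bigl(\frac1{D_2}+\frac{\theta\nu_2}t\Bigr)\Bigl(\frac t{D_1}+\eta_1\Bigr)\nu_1\\
&+\frac\theta t\Bigl(\frac t{D_1}+\eta_1\nu_1\Bigr)
\Bigl(\frac t{D_2}+\eta_2\nu_2\Bigr).
\end{align*}
We multiply out, using $\theta\lesssim\eta_2$, $\eta_j\le2$, $\nu_j\le1$ and
$D_1\lesssim D_2$. The result is
\begin{equation}\label{It}
D_1D_2|I_t|\lesssim\frac t{D_1D_2}+\frac{\eta_1\nu_1}{D_2}+
\frac{\eta_2\nu_2}{D_1}+\frac\theta t(\eta_1+\eta_2)\nu_1\nu_2.
\end{equation}

\subsubsection{The term $I_*$}
Here $t=\tau$. By \eqref{h1} and \eqref{D}, the coefficient of $p$ in $I_*$ is
$O(1)$ and that of $q$ is $O(D_2/D_1)$. Since $|p|\lesssim\tau^{-2}$,
$|q|\lesssim(\tau D_2)^{-1}$ and $|m|\lesssim\tau^{-1}$, we have
$|I_*|\lesssim\tau^{-2}$. So the discs $B(z,6\tau)$ and $B(w,6\tau)$ contribute
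$O(1)$ to $\int|I_*|\,dA$.

Outside these discs we replace $p$ by $m/(z-\zeta)$ and $q$ by $m/(w-\zeta)$. By
\eqref{smooth} this changes $I_*$ by $O(\tau\|T\|/D_1^2)$, and the integral of
this error over $|\zeta|\le2$ is $O(\|T\|\tau\log(1/\tau))$. After the
replacement, $I_*$ becomes
\[
(z-w)\,m\Bigl(\frac1{z-\zeta}-h^1\Bigr)\Bigl(\frac1{w-\zeta}-h^2\Bigr)
=\frac{(z-w)\,m\,H^1H^2}{(z-\zeta)(w-\zeta)}
=O\Bigl(\frac r{D_1D_2}\,\frac{\theta\nu_2}\tau\Bigr).
\]

\subsubsection{Summation}
In view of \eqref{F2}, \eqref{It} and the last estimate, it remains to prove
that
\begin{equation}\label{goal}
\sum_t\int\frac r{D_1D_2}\,(P+Q)\,dA\lesssim1,
\end{equation}
where
\[
P=\frac1{D_2}\Bigl(\frac t{D_1}+\eta_1\nu_1\Bigr),\qquad
Q=\frac{\eta_2\nu_2}{D_1}+
\frac{\theta\nu_2}t\Bigl((\eta_1+\eta_2)\nu_1+\mathbf 1_{t=\tau}\Bigr).
\]
Let $\int_{(R)}$ denote summation in $t$ and integration in $\zeta$ over the
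pairs with $R/2<D_1\le R$. Let $R_0$ be the dyadic number with $R_0\le r<2R_0$,
and put $R^*=\max(R,R_0)$. For these pairs $t\le R$, $\zeta\in B(z,R)$, and
$D_2\simeq R^*$ by \eqref{D}. Using $\eta_j\le2$ and \eqref{har}, we get
\begin{equation}\label{nu}
\nu_1\lesssim e^{-N_1(\zeta;t,R)},\qquad
\nu_2\lesssim e^{-(a+1)N_2(\zeta;t,R)}\,e^{-cN_2(z;R,R^*)}.
\end{equation}
The first of these estimates and \eqref{sum} give
\begin{equation}\label{P}
\int_{(R)}P\lesssim R^2/R^*.
\end{equation}
We claim that
\begin{equation}\label{Q}
\int_{(R)}Q\lesssim R\,\eta_2(z,R)\,e^{-cN_2(z;R,R^*)}.
\end{equation}
For $t\le R$ the definition of $\eta$ and \eqref{theta} yield
$\eta_2(\zeta,t)\le\sum_{t\le s<R}\frac ts\theta^2_s(\zeta)+
\frac tR\eta_2(\zeta,R)$. Since $N_2(\zeta;t,R)\ge N_2(\zeta;s,R)$ for $t\le s$,
it follows that
\[
\frac1R\sum_{t\le R}\eta_2(\zeta,t)\,e^{-aN_2(\zeta;t,R)}\le
2\sum_{s<R}\frac{\theta^2_s(\zeta)}s\,\frac sR\,e^{-aN_2(\zeta;s,R)}+
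\frac2R\,\eta_2(\zeta,R).
\]
By \eqref{har}, the integral of the last term over $B(z,R)$ is
$O(R\eta_2(z,R))$. Hence, by \eqref{nu},
\[
e^{cN_2(z;R,R^*)}\int_{(R)}Q\lesssim R\,\eta_2(z,R)+
\sum_{t\le R}\int_{B(z,R)}\frac{\theta^2_t}t\,\omega_t\,
e^{-aN_2(\zeta;t,R)}\,dA,
\]
where $\omega_t=0$ for $t>R$, and for $t\le R$
\[
\omega_t(\zeta)=\frac tR+\mathbf 1_{t=\tau}+
\sum_{j=1,2}\eta_j(\zeta,t)\,e^{-N_j(\zeta;t,R)}.
\]
By \eqref{har}, the supremum of the $j$-th summand over $B(y,20t)$ is
$\lesssim\eta_j(y,t)e^{-cN_j(y;t,R)}$. So, by \eqref{sum}, the functions
$\omega_t$ satisfy \eqref{omega} after division by an absolute constant.
Lemma~\ref{pack}, applied to $E_2$, now proves \eqref{Q}.

By \eqref{P} and \eqref{Q}, the left side of \eqref{goal} is at most a constant
times
\[
\sum_R\frac{rR}{(R^*)^2}+\sum_{R\ge R_0}\frac rR+
\sum_{R<R_0}\eta_2(z,R)\,e^{-cN_2(z;R,R_0)}.
\]
The first two sums are geometric and are $O(1)$. The third is $O(1)$ by
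\eqref{sum}. Lemma~\ref{bound} is proved. \qed

\subsection{End of the proof of Theorem~\ref{main}}\label{s17}
Let first $n=2$. After a M\"obius transformation we may assume that
$\infty\in G$ and that both sets $\Ch\setminus G_j$ lie in $B(0,1/2)$. For
$f\in H^\infty(G)$ let $f^0$ equal $f-f(\infty)$ in $G$ and $0$ elsewhere.

For dyadic $\varepsilon\le1/2$, let $E_j$ be the closed
$\varepsilon$-neighbourhood of $\Ch\setminus G_j$. By the mean value property,
$f^0*\sigma_\varepsilon=f^0$ off $E_1\cup E_2$. So
$T=\pi^{-1}\dbar(f^0*\sigma_\varepsilon)$ is smooth and supported in
$E_1\cup E_2$. We have $\|T\|\lesssim\|f\|/\varepsilon$, and
$\Ca T=f^0*\sigma_\varepsilon$ by Liouville's theorem. Let $F_\varepsilon$ be
the function \eqref{F} with $\tau=\varepsilon^2$. It depends linearly on $f$,
and it is analytic near any given compact subset of
$(G_1\cap\C)\times(G_2\cap\C)$ once $\varepsilon$ is small. By
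Lemma~\ref{bound} and \eqref{diag},
\[
|F_\varepsilon|\lesssim\|f\|,\qquad
\lim_{\varepsilon\to0}F_\varepsilon(z,z)=f^0(z)\quad(z\in G\cap\C).
\]
Put $F=f(\infty)+\lim F_\varepsilon$, where the limit is taken along a fixed
free ultrafilter, so that linearity is preserved. By Montel's theorem $F$ is
analytic. Being bounded, it extends analytically across $z=\infty$ and
$w=\infty$. This proves the theorem for $n=2$.

For $n>2$ put $G'=G_2\cap\dots\cap G_n$, and extend $f$ to a function
$\Phi\in H^\infty(G_1\times G')$. By the Cauchy estimates,
$z_1\mapsto\Phi(z_1,\cdot)$ is a bounded analytic map of $G_1$ into the Banach
space $H^\infty(G')$. Compose it with the linear extension operator for
$G_2,\dots,G_n$, which exists by induction. This gives $F$ with
$\|F\|\le C^{n-1}\|f\|$. \qed

\section{Curves in product domains}\label{p2}
\subsection{The extension theorem}
By a \emph{box} we mean a product of $n$ open subsets of $\C$. A \emph{curve} in
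an open subset of $\C^n$ is a closed analytic subset of pure dimension one. A
function on a curve is analytic if it is locally the restriction of an analytic
function of $n$ variables. We say that $z_j$ is a \emph{local parameter} at
$p\in V$ if the curve $V$ is smooth at $p$ and $dz_j$ does not vanish on its
tangent line.

\begin{theorem}\label{curves}
Let $\Omega=G_1\times\dots\times G_n$ be a bounded box, and let $V$ be a curve
in a neighbourhood of $\Clos\Omega$. Suppose that $z_j$ is a local parameter at
$p$ whenever $p\in V\cap\Clos\Omega$ and $p_j\in\partial G_j$. Then there is a
bounded linear extension operator from $H^\infty(V\cap\Omega)$ to
$H^\infty(\Omega)$.
\end{theorem}
Nothing is assumed about the regularity of the sets $\partial G_j$, or about the
way in which their preimages meet on $V$. For the polydisc the hypothesis is
that $V$ be smooth at the boundary and transversal to each hypersurface
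$|z_j|=1$ separately; that case overlaps with \cite{Pol,HP,AAC,Kne}.
Section~\ref{s32} shows that the hypothesis cannot be omitted.

Theorem~\ref{main} provides local extensions. We glue them by the classical
method of Cousin and Cartan, one variable at a time, using induction on the
number of factors which carry singularities.

\begin{lemma}\label{glue}
Let $V$ be a curve in a box $W=W_1\times\dots\times W_n$, let $0\le m\le n$, and
let
\[
\Omega=G_1\times\dots\times G_m\times W_{m+1}\times\dots\times W_n
\]
with open sets $G_j\subset W_j$. Suppose that $z_j$ is a local parameter at $p$
whenever $p\in V$, $j\le m$ and $p_j\in\partial G_j$. Then every compact product
$K=K_1\times\dots\times K_n\subset W$ is \emph{good} in the following sense:
there are a box $U$ with $K\subset U\subset W$ and a bounded linear operator
$f\mapsto F$ from $H^\infty(V\cap\Omega)$ to $H^\infty(U\cap\Omega)$ such that
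$F=f$ on $V\cap U\cap\Omega$.
\end{lemma}
Theorem~\ref{curves} follows. Indeed, consider the points $p\in V$ such that,
for some $j$, $p_j\in\partial G_j$ and $z_j$ is not a local parameter at $p$.
They form a closed subset of $V$ which misses $\Clos\Omega$. Choose a small box
$W\supset\Clos\Omega$ which misses this subset, and apply the lemma with $m=n$
and $K=\Clos\Omega$.

\subsection{Proof of Lemma~\ref{glue}}
\subsubsection{The case $m=0$}
A box is a Stein manifold. By Cartan's theorem \cite{GR}, restriction maps the
Fr\'echet space of analytic functions on $W$ onto that on $V$. Choose boxes with
$K\subset U\Subset U'\Subset W$. By the open mapping theorem, each
$f\in H^\infty(V)$ has an extension which is bounded on $U'$ by a constant times
$\|f\|$. Let $F$ be the analytic extension of $f|_{V\cap U'}$ to $U'$ with the
least $L^2(U')$ norm. It depends linearly on $f$, and it is bounded on $U$ by a
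constant times $\|f\|$.

From now on $m\ge1$, and we assume the lemma for $m-1$, in any ordering of the
variables.

\subsubsection{The case where $K_j=\{p_j\}$ for all $j\le m$}\label{s222}
If $p_j\notin\Clos G_j$ for some $j$, we can make $U\cap\Omega$ empty. If
$K\subset\Omega$, we apply the case $m=0$ to the box $\Omega$. Otherwise the set
$J=\{j\le m:p_j\in\partial G_j\}$ is nonempty, say $1\in J$, and $p_j\in G_j$
for the other $j\le m$.

Since $z_1$ is a local parameter at every point of $V\cap K$, this compact set
is finite. Let $q^1,\dots,q^k$ be its points. For a small open disc $\Lambda$
centred at $p_1$, a neighbourhood of $q^i$ in $V$ has a parametrization
$\psi^i:\Lambda\to V$ with $\psi^i_1(y)=y$ and $\psi^i(p_1)=q^i$. We may assume
that $\psi^i_j$ is univalent for $j\in J$, and that
$\psi^i_j(\Lambda)\subset G_j$ for the other $j\le m$. Then $f\circ\psi^i$ is a
bounded analytic function on $\bigcap_{j\in J}(\psi^i_j)^{-1}(G_j)$.
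Theorem~\ref{main} extends it to a function $\Phi^i$ on the product of these
sets. (We take $\Phi^i=0$ if the intersection is empty.)

Choose a linear form $L$ on $\C^n$ which separates the points $q^i$, and put
\[
F(z)=\sum_{i=1}^k\Phi^i\Bigl(\bigl((\psi^i_j)^{-1}(z_j)\bigr)_{j\in J}\Bigr)
\prod_{l\ne i}\frac{L(z)-L(\psi^l(z_1))}{L(\psi^i(z_1))-L(\psi^l(z_1))}.
\]
If the box $U\supset K$ is small enough, then
$V\cap U\subset\bigcup_i\psi^i(\Lambda)$, the inverse functions are defined on
its factors, and the products over $l$ are bounded on $U$. So $F$ has the
required properties.

\subsubsection{The union of two good products}\label{s223}
Suppose that two good products differ in only one of the first $m$ factors. We
show that their union is good. Write $z=(z_1,z_*)$, and let the products be
$K_1'\times K_*$ and $K_1''\times K_*$. Let $F'$ and $F''$ be the extensions of
$f$ given by the boxes $U_1'\times U_*$ and $U_1''\times U_*$. Choose
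$\chi'\in C_0^\infty(U_1')$ and $\chi''\in C_0^\infty(U_1'')$ with
$\chi'+\chi''=1$ on a bounded open set $U_1\supset K_1'\cup K_1''$. Put
$U=U_1\times U_*$ and write $U\cap\Omega=(U_1\cap G_1)\times\Omega_*$. On this
set define
\[
\widetilde F=\chi'(z_1)F'+\chi''(z_1)F'',\qquad
\beta=\frac{\partial\widetilde F}{\partial\bar z_1}=(F'-F'')\,\dbar\chi'(z_1).
\]
Both functions are bounded and are analytic in $z_*$. On $V$ we have
$\widetilde F=f$ and $\beta=0$. The function
\[
v(z)=\frac1\pi\int_{U_1\cap G_1}\frac{\beta(x,z_*)}{z_1-x}\,dA(x)
\]
is bounded and continuous on the \emph{larger} box
$\widetilde\Omega=U_1\times\Omega_*$, and
$\widetilde F-v\in H^\infty(U\cap\Omega)$.

We claim that the restriction of $v$ to $V$ is analytic at every point
$p\in V\cap\widetilde\Omega$. This is clear if $p_1\notin\Clos G_1$. If
$p_1\in G_1$, it follows from the identity $v=f-(\widetilde F-v)$ on $V$. If
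$p_1\in\partial G_1$, then near $p$ the curve is a graph $z_*=\psi(z_1)$ over a
disc $\Lambda\subset U_1$, with $\psi(\Lambda)\subset\Omega_*$. We have
$\beta(x,\psi(x))=0$ for $x\in\Lambda\cap G_1$. Hence
$y\mapsto\beta(x,\psi(y))/(y-x)$ is analytic in $\Lambda$ for every
$x\in U_1\cap G_1$. By the theorems of Fubini and Morera, $v(y,\psi(y))$ is
analytic in $\Lambda$, and the claim is proved.

The box $\widetilde\Omega$ differs from $U$ in at most $m-1$ factors. By the
induction hypothesis, $v|_{V\cap\widetilde\Omega}$ has a bounded analytic
extension $\widetilde v$ to $U^0\cap\widetilde\Omega$, where $U^0\subset U$ is a
box containing $(K_1'\cup K_1'')\times K_*$. Then
$F=\widetilde F-v+\widetilde v$ is analytic in $U^0\cap\Omega$ and equals $f$ on
$V$. Every step of the construction is linear and bounded.

\subsubsection{Conclusion}
Given $K$, cut each of $K_1,\dots,K_m$ into finitely many compact pieces of
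small diameter. By section~\ref{s222} and compactness, all the resulting
products are good. Section~\ref{s223} allows us to reassemble them, one factor
after another. \qed

\section{Negative results}\label{p3}
\subsection{Functions of one variable are not enough}\label{s31}
In the situation of \cite{DEY}, finite sums of products take the place of the
sums in \eqref{bs}. One might hope for the same in general, at least after
taking uniform limits. This is not so.

\begin{theorem}\label{neg}
There are open sets $G_1,G_2\subset\Ch$ and a function
$f\in H^\infty(G_1\cap G_2)$ such that
\[
\Bigl\|f-\sum_{i=1}^kg_ih_i\Bigr\|\ge\frac12
\]
for every $k$ and all $g_i\in H^\infty(G_1)$, $h_i\in H^\infty(G_2)$.
\end{theorem}
\begin{proof}
Put $\ell_n=100^{-n^2}$ for $n\ge0$, and $\omega=e^{2\pi i/3}$. For $n\ge1$ put
$\kappa_n=n^{-1/4}/10$ and $\varepsilon_n=\kappa_n^2$, so that
\[
\sum\varepsilon_n^2=\infty,\qquad\sum\varepsilon_n^3<\infty,\qquad
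\ell_n/\ell_{n-1}\lesssim\varepsilon_n^3.
\]
To the finite words $Q$ in the letters $0,1,2$ we attach points $b_Q$ by
$b_\emptyset=0$ and $b_{Qk}=b_Q+\ell_n\omega^k$. Here and below $n=|Q|$ is the
length of $Q$. For $n\ge1$ put
\[
K_Q=B(b_Q,\varepsilon_n\ell_n),\qquad
L_Q=B(b_Q+2\kappa_n\ell_n,\kappa_n\ell_n).
\]
Let $G_1=\Ch\setminus\Clos\bigcup K_Q$, $G_2=\Ch\setminus\Clos\bigcup L_Q$ and
$G=G_1\cap G_2$. The discs $B(b_Q,\ell_n/2)$ are pairwise disjoint, and each
contains its $K_Q$ and $L_Q$. Distinct words of length $n$ give points at
distance at least $\ell_{n-1}$. The annulus
$A_Q=\{2\ell_n<|z-b_Q|<\ell_{n-1}/2\}$ lies in $G_1$.

Define
\[
f=\sum_{|Q|\ge1}f_Q,\qquad
f_Q(z)=\frac{\varepsilon_n\ell_n}{z-b_Q}
\Bigl(1-\frac{z-b_Q}{2\kappa_n\ell_n}\Bigr)^{-4}.
\]
We have $|f_Q|\le16$ in $G$, and
$|f_Q(z)|\lesssim\varepsilon_n^3\ell_n/|z-b_Q|$ outside $B(b_Q,\ell_n/2)$. For
given $z$ and $n$, all but at most one of the $3^n$ words satisfy
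$|z-b_Q|\ge\ell_{n-1}/2$. Hence $\sum|f_Q|\lesssim1+\sum\varepsilon_n^3$ in $G$,
and $f\in H^\infty(G)$. The functionals
\[
\Lambda_Q(g)=\frac1{2\pi i\,\varepsilon_n\ell_n}
\oint_{|z-b_Q|=2\varepsilon_n\ell_n}g(z)\,dz
\]
have norm at most $2$ on $H^\infty(G)$, and $\Lambda_Q(f)=1$. A function
$h\in H^\infty(G_2)$ is analytic for $|z-b_Q|<\kappa_n\ell_n$. So, by the
Schwarz lemma, for $g\in H^\infty(G_1)$
\begin{equation}\label{gh}
|\Lambda_Q(gh)|\le\|h\|\bigl(|\Lambda_Q(g)|+8\kappa_n\|g\|\bigr).
\end{equation}

We claim that every $g\in H^\infty(G_1)$ satisfies
\begin{equation}\label{sq}
\sum_{n\ge1}\varepsilon_n^2\,3^{-n}\sum_{|Q|=n}|\Lambda_Q(g)|^2<\infty.
\end{equation}
Let $\|g\|\le1$. Write $g=g_Q^++g_Q^-$ for the Laurent decomposition in $A_Q$,
with $g_Q^-(\infty)=0$. The number $\mu_Q=g_Q^+(b_Q)$ is a mean value of $g$, so
$|\mu_Q|\le1$. The principal part of $g$ at $K_Q$ is
\[
\pi_Q(z)=\sum_{m\ge1}c_m\Bigl(\frac{\varepsilon_n\ell_n}{z-b_Q}\Bigr)^m,
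\qquad|c_m|\le1,\quad c_1=\Lambda_Q(g).
\]
Cauchy's formula gives $g^+_{Qk}=g_Q^++\pi_Q+\sum_{l\ne k}g^-_{Ql}$ near
$b_{Qk}$. By the Cauchy estimates,
$g_Q^+(b_{Qk})=\mu_Q+O(\ell_n/\ell_{n-1})$ and
$g^-_{Ql}(b_{Qk})=O(\ell_{n+1}/\ell_n)$ for $l\ne k$. Thus
\[
\mu_{Qk}=\mu_Q+c_1\varepsilon_n\omega^{-k}+c_2\varepsilon_n^2\omega^{-2k}
+O(\varepsilon_n^3).
\]
By the orthogonality of the characters of $\Z/3\Z$,
\[
\frac13\sum_{k=0}^2|\mu_{Qk}|^2\ge
|\mu_Q|^2+\varepsilon_n^2|\Lambda_Q(g)|^2-O(\varepsilon_n^3).
\]
Averaging over $|Q|=n$ and summing over $n$, we obtain \eqref{sq}.

Now let $g_1,\dots,g_k\in H^\infty(G_1)$. By \eqref{sq} and the divergence of
$\sum\varepsilon_n^2$, there is a sequence of words with $|Q|\to\infty$ along
which $\sum_i|\Lambda_Q(g_i)|^2\to0$. By \eqref{gh},
$\Lambda_Q(f-\sum g_ih_i)\to1$ along this sequence. Since $\|\Lambda_Q\|\le2$,
the theorem follows.
\end{proof}

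\subsection{A curve tangent to a face}\label{s32}
Let $\D$ be the unit disc, $\Omega=\D^2$ and $V=\{z_2=1-z_1^2\}$. This curve is
smooth, but $z_2$ is not a local parameter at $(0,1)$. On $V\cap\Omega$ we have
$\Re z_1\ne0$, so $f=\sign\Re z_1$ belongs to $H^\infty(V\cap\Omega)$. If $F$
were a bounded extension, the Schwarz lemma would give
\[
2=|F(x,1-x^2)-F(-x,1-x^2)|\le4x\|F\|\qquad(0<x<1),
\]
which is impossible. So smoothness alone is not sufficient in
Theorem~\ref{curves}.

\section{Concluding remarks}\label{p4}
\subsection{Intersections of simply connected domains}
Let $\phi_j$ map $G_j$ conformally onto $\D$, $j=1,\dots,n$. By
Theorem~\ref{main}, every bounded analytic function on $G_1\cap\dots\cap G_n$
has the form
\[
f=\Phi(\phi_1,\dots,\phi_n),\qquad\Phi\in H^\infty(\D^n),\quad
\|\Phi\|\le C^{n-1}\|f\|.
\]
No regularity of the boundaries is required. In particular, this applies to the
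Jordan domains of \cite[section 3.2]{HNO} for which \eqref{bs} fails.

\subsection{A splitting of the derivative}
For an open set $G\subset\Ch$ and $z\in G\cap\C$, let $c_G(z)$ be the supremum
of $|g'(z)|$ over the unit ball of $H^\infty(G)$. Given
$f\in H^\infty(G_1\cap G_2)$, let $A_1$ and $A_2$ be the restrictions to the
diagonal of the two partial derivatives of its extension. They are analytic in
$G_1\cap G_2\cap\C$, and
\[
f'=A_1+A_2,\qquad|A_j|\le C\|f\|\,c_{G_j}.
\]
In particular $c_{G_1\cap G_2}\le C(c_{G_1}+c_{G_2})$. After the point $z$ is
sent to infinity, this is inequality \eqref{semi}. So Theorem~\ref{main} implies
the semiadditivity of analytic capacity, and any proof of it must use or reprove
Tolsa's theorem.

\subsection{Rational approximation}
For a compact set $K\subset\C$, let $R(K)$ be the uniform closure on $K$ of the
rational functions with poles off $K$. Let $R(K_1\times K_2)$ be the closed
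algebra generated by $R(K_1)$ and $R(K_2)$, acting in separate variables.
\begin{theorem}
If $K_1,K_2\subset\C$ are compact and $K=K_1\cap K_2\ne\emptyset$, then
restriction to the diagonal maps $R(K_1\times K_2)$ onto $R(K)$. Each
$f\in R(K)$ has an extension of norm at most $2C\|f\|$.
\end{theorem}
\begin{proof}
The restrictions clearly belong to $R(K)$. Write a nonzero $f\in R(K)$ as a
series $\sum f_i$ of rational functions with $\sum\max_K|f_i|<2\|f\|$. For each
$i$ choose open neighbourhoods $G_1^i\supset K_1$ and $G_2^i\supset K_2$ so
small that $\sum_i\sup_{G^i_1\cap G^i_2}|f_i|\le2\|f\|$. The extension $F_i$ of
$f_i$ given by Theorem~\ref{main} is analytic near $K_1\times K_2$. By Cauchy's
formula in each variable it belongs to $R(K_1\times K_2)$. Take $F=\sum F_i$.
\end{proof}

\subsection{The constant}
The constant in Theorem~\ref{main} has to grow with $n$. Let
$G_j=\Ch\setminus B(a_j,1)$, $\phi_j=1/(z-a_j)$ and $f=\sum\phi_j$. If the
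points $a_j$ are far apart, then $\|f\|$ is close to $1$. If
$f=\Phi(\phi_1,\dots,\phi_n)$ with $\Phi\in H^\infty(\D^n)$, then
$n=f'(\infty)=\sum_j\partial_j\Phi(0)\le\|\Phi\|$. So the best constant lies
between $n$ and $C^{n-1}$. We do not know its order of growth, or its value for
$n=2$.

\end{document}
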